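\documentclass[10pt,letterpaper,oneside,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}

\newcommand{\U}{\mathcal U}
\newcommand{\C}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\RR}{\mathcal R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\modal}{{\bigcirc}}
\newcommand{\0}{\mathbf 0}
\newcommand{\1}{\mathbf 1}
\newcommand{\2}{\mathbf 2}
\newcommand{\re}[1]{\lvert #1\rvert}
\newcommand{\cst}[1]{\underline{#1}}
\newcommand{\colim}{\mathsf{colim}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\ap}{\mathsf{ap}}
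\newcommand{\pr}{\mathsf{pr}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\inl}{\mathsf{inl}}
\newcommand{\inr}{\mathsf{inr}}
\newcommand{\const}{\mathsf{const}}
\newcommand{\assoc}{\mathsf{assoc}}
\newcommand{\Hom}{\mathsf{hom}}
\newcommand{\Cocone}{\mathsf{Cocone}}
\newcommand{\Pt}{\mathsf{Pt}}
\newcommand{\Sq}{\mathsf{Sq}}
\newcommand{\res}{\mathsf{res}}
\newcommand{\post}{\mathsf{post}}

\begin{document}

\title{Coslice Colimits over Higher Shapes and Their Creation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hart and Favonia proved in homotopy type theory that a graph-indexed colimit in a coslice $A/\U$ of a universe is a pushout of the ordinary colimit. They deduced that the forgetful functor creates colimits over trees, and they asked about the converse. We extend their theorem to shapes of every finite dimension, to the restriction functor $B/\U\to A/\U$ along any function $A\to B$, and to modal types. Restriction creates the colimits of a given shape exactly when the join of the shape with each fiber of the function is contractible. The forgetful functor is more rigid: for inhabited $A$, preserving one colimit already forces the shape to be contractible. This answers their question. We also find exact conditions for universality, for connectedness, and for creation in coslices of higher groups. Finally, creation over trees holds in every wild bicategory, whereas the existence of coslice colimits can fail there.
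\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\U$ be a universe in homotopy type theory (HoTT)~\cite{Book} and let $A$ be a type. The \emph{coslice} $A/\U$ is the wild category of types equipped with a function from $A$. Hart and Favonia~\cite[Theorem 5.4.3]{HF} proved that the colimit $\colim^A(F)$ of a diagram in $A/\U$ over a graph $\Gamma$ is the pushout of
\[
A \longleftarrow A\times\re{\Gamma} \longrightarrow \colim(F).
\]
Here $\re{\Gamma}$ is the graph quotient and $\colim(F)$ is the colimit of the underlying types. They call this the \emph{main connection}. It implies that the forgetful functor creates colimits over \emph{trees}, the graphs with $\re{\Gamma}$ contractible~\cite[Corollary 5.4.6]{HF}. Both results have classical ancestors, \cite[Chapter XII]{BK} and \cite[Proposition 4.4.2.9]{HTT}. We widen the main connection and replace the sufficient conditions drawn from it by exact ones.

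\subsubsection*{The relative main connection (Section~\ref{sec:colim})}
A \emph{shape} will be either a graph or a higher-dimensional analogue of one, such as a semisimplicial type of any finite dimension (Section~\ref{sec:shapes}). For every shape $\Gamma$, function $\varphi:A\to B$, and $\Gamma$-shaped diagram $F$ in $B/\U$, Theorem~\ref{main} gives a pushout square
\[
\begin{tikzcd}
\sum_{b:B}\fib_\varphi(b)\ast\re{\Gamma} \arrow[r]\arrow[d,"\pr_1"'] & \colim^A(\varphi^*F)\arrow[d,"\chi_F"]\\
B\arrow[r] & \colim^B(F)
\end{tikzcd}
\]
where $\ast$ is the join and $\varphi^*:B/\U\to A/\U$ is restriction. The theorem of Hart and Favonia is the case where $\Gamma$ is a graph and $\varphi$ has empty domain. We also compute the suspension of every fiber of the comparison map $\chi_F$ (Theorem~\ref{fibers}).

\subsubsection*{Which colimits are created (Section~\ref{sec:join})}
The functor $\varphi^*$ creates colimits of shape $\Gamma$ if and only if all the joins above are contractible. The same holds relative to any modality (Theorem~\ref{create}). It follows that in each row of the following table, either entry is the largest class for which creation holds against all of the other (Corollary~\ref{table}).
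\[
\begin{array}{l|l}
\text{functions }\varphi & \text{shapes }\Gamma\\ \hline
\text{all} & \re{\Gamma}\text{ contractible}\\
\text{surjections} & \re{\Gamma}\text{ acyclic}\\
\text{epimorphisms} & \re{\Gamma}\text{ inhabited}\\
\text{equivalences} & \text{all}
\end{array}
\]

\subsubsection*{The converse to creation (Section~\ref{sec:converse})}
Hart and Favonia ask whether $\Gamma$ must be a tree if the forgetful functor preserves the colimit of a single diagram over it~\cite[Question 5.4.7]{HF}. The answer is yes precisely when $A$ is inhabited. We prove this for all shapes and relative to any orthogonal factorization system (Theorem~\ref{rigid}). It also follows that the forgetful functor reflects colimits of every shape (Corollary~\ref{question}).

\subsubsection*{Universality and higher groups (Sections~\ref{sec:univ} and~\ref{sec:groups})}
For each graph, we identify the maps of $A/\U$ along which its colimits are stable under pullback (Theorem~\ref{universal}). We then determine when a coslice colimit of connected types is connected, and which colimits of higher groups under a fixed one are computed as colimits of higher groups. For $\infty$-groups with a chosen element, these are the colimits over acyclic graphs, which need not be trees.

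\subsubsection*{Wild bicategories (Section~\ref{sec:wild})}
One may hope to replace $\U$ by any wild bicategory. This succeeds for creation, again with an exact condition (Theorem~\ref{wildcreate}). It fails for the main connection: assuming excluded middle, there is a cocomplete wild bicategory with a coslice that is not cocomplete (Theorem~\ref{wildfail}).

\subsection*{Scope}
The dimension of a shape is an external numeral, while its cells form arbitrary types. Shapes of unbounded dimension are covered only in simplicial type theory, where the modal results apply to all $\infty$-categories (Note~\ref{stt}). Sections~\ref{sec:univ}--\ref{sec:wild} concern graphs only. The proofs have not been mechanized.

\section{Type system}

We work in Martin-L\"of type theory with definitional $\eta$-rules for $\Pi$, $\Sigma$, and $\1$, and with a univalent universe $\U$ closed under pushouts. Types and shapes are small unless we say otherwise.

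\subsection*{Remark on notation}
We write $=$ for identity types, $\equiv$ for definitional equality, and $p\cdot q$ for concatenation of paths. The result of postcomposing a cocone $c$ with $f$ is $f_*c$. \emph{Inhabited} means merely inhabited. A function is \emph{constant} if it is homotopic to some $\const_z$. The suspension of $X$ is $\Sigma X\simeq\2\ast X$. An \emph{$A$-map} $(X,x)\to_A(T,t)$ is a function $f:X\to T$ with a homotopy $p:f\circ x\sim t$.

\section{Background}

\subsection{Factorization systems and modalities}
Let $(\LL,\RR)$ be an orthogonal factorization system (OFS) on $\U$. Maps in $\LL$ lift uniquely against maps in $\RR$. The class $\LL$ is closed under cobase change and under colimits over graphs, including sums~\cite[Sections 3.3 and 7]{HF}. A type $X$ is an \emph{$\LL$-type} or \emph{$\RR$-type} if $X\to\1$ lies in that class.

\begin{lemma}\label{constunit}
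Factor $K\to\1$ as a map $\eta:K\to K'$ in $\LL$ followed by a map in $\RR$. If $\eta$ is constant, then $K$ is an $\LL$-type.
\end{lemma}
\begin{proof}
By unique lifting, ${-}\circ\eta:(K'\to K')\to(K\to K')$ is an equivalence. If $\eta\sim\const_z$, it takes the same value on $\id$ and on $\const_z$. So $K'$ is contractible.
\end{proof}

We use the following facts about a modality $\modal$ from~\cite{RSS}. The \emph{$\modal$-connected} maps, those whose fibers $X$ have $\modal X$ contractible, form the left class of an OFS. Its $\RR$-types are the modal types. A \emph{$\modal$-equivalence} is a map $f$ such that ${-}\circ f$ is an equivalence on functions into each modal type. Every $\modal$-connected map is a $\modal$-equivalence. Conversely, a $\modal$-equivalence into a modal type is a modal unit, hence $\modal$-connected. The identity is a modality, and its connected types are the contractible ones.

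\subsection{Joins and acyclic types}
Pushouts and colimits over graphs are stable under pullback. This is known as \emph{flattening}~\cite{Book,Rijke}. The \emph{pushout product} of $u:X\to X'$ and $v:Y\to Y'$ is the cogap map $(X'\times Y)\sqcup_{X\times Y}(X\times Y')\to X'\times Y'$. By flattening, its fibers are the joins of the fibers of $u$ and $v$. By pasting of pushouts, its cofiber is the smash product of their cofibers.

A type is \emph{acyclic} if its suspension is contractible. We need two results of Buchholtz, de Jong, and Rijke~\cite{Acyc}. First, a map $f$ is an epimorphism, meaning that ${-}\circ f$ is always an embedding, if and only if its fibers are acyclic. Second, there is a pointed acyclic type $\mathbb H$ with a loop $\omega\neq\refl$.

\begin{lemma}\label{joinconn}
If $X$ is inhabited and $\Sigma K$ is $\modal$-connected, then $X\ast K$ is $\modal$-connected.
\end{lemma}
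\begin{proof}
Both $\inr:K\to X\ast K$ and the inclusion $X\to X\times\Sigma K$ at a pole are cobase changes of $X\times K\to X$. So they have the same cofiber $C$. The map $C\to\1$ is then a cobase change of the $\modal$-connected projection $X\times\Sigma K\to X$. Hence $C$ is $\modal$-connected. A point of $X$ makes $\inr$ constant, and this makes $X\ast K$ a retract of $C$.
\end{proof}

\begin{prop}\label{pairs}
Let $X$ be a type. The join $X\ast Y$ is contractible
\begin{enumerate}
\item for all $Y$ if and only if $X$ is contractible;
\item for all inhabited $Y$ if and only if $X$ is acyclic;
\item for all acyclic $Y$ if and only if $X$ is inhabited.
\end{enumerate}
\end{prop}
\begin{proof}
The conditions suffice by $\1\ast Y\simeq\1$ and Lemma~\ref{joinconn}. For necessity, take $Y\equiv\0$ in (1) and $Y\equiv\2$ in (2). For (3), suppose that $X\ast\mathbb H$ is contractible. The operation $\modal Y\coloneqq\lVert X\rVert\ast Y$ is the closed modality of $\lVert X\rVert$, which is left exact~\cite{RSS}. The unit $\mathbb H\to\modal\mathbb H$ factors through $X\ast\mathbb H$, so $\mathbb H$ is $\modal$-connected by Lemma~\ref{constunit}. By left exactness, so are its iterated identity types, including the empty type $\omega=\refl$. Thus $\modal\0\simeq\lVert X\rVert$ is contractible.
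\end{proof}

\section{Shapes}\label{sec:shapes}

A \emph{shape} is a graph (Section~\ref{sec:graphs}) or a higher shape (Section~\ref{sec:higher}). In both cases, a diagram in $A/\U$ is a diagram of types with one section for each $a:A$. We can therefore do all of the path algebra one section at a time. The outcome is Proposition~\ref{squares}.

\subsection{Graphs}\label{sec:graphs}
A graph $\Gamma$ has a type of vertices and a type of edges $g:i\to j$ for each pair of vertices. A diagram $F$ consists of types $F_i$ and functions $F_g:F_i\to F_j$. A cocone $c\equiv(r,R)$ with tip $T$ consists of functions $r_i:F_i\to T$ and homotopies $R_g:r_j\circ F_g\sim r_i$. We write $e\equiv(\iota,\kappa)$ for the universal cocone and $E\coloneqq\colim(F)$ for its tip. The \emph{realization} $\re{\Gamma}$ is the colimit of the constant diagram at $\1$. It has points $\re{i}$ and paths $\gamma_g:\re{j}=\re{i}$. Every type is the realization of the edgeless graph on it.

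A \emph{section} $\sigma$ of $F$ consists of points $\sigma_i:F_i$ and paths $\sigma_g:F_g(\sigma_i)=\sigma_j$. The \emph{pointings} of $c$ at $\sigma$ and $t:T$ form the type
\[
\Pt(\sigma,c,t)\ \coloneqq\ \sum_{\rho:\prod_i r_i(\sigma_i)=t}\ \prod_{g:i\to j}R_g(\sigma_i)^{-1}\cdot\ap_{r_j}(\sigma_g)\cdot\rho_j=\rho_i .
\]
A function $f:T\to T'$ and a path $p:f(t)=t'$ give a map $(f,p)_*:\Pt(\sigma,c,t)\to\Pt(\sigma,f_*c,t')$. It sends $\rho_i$ to $\ap_f(\rho_i)\cdot p$. On edge components it is the operation of~\cite[Section 5.2]{HF}, of which we use only that it returns $\refl$ when all the paths given to it are $\refl$.

The section induces $\psi_\sigma:\re{\Gamma}\to E$, with $\psi_\sigma\re{i}\equiv\iota_i(\sigma_i)$ and with $\beta$-rule
\[
\ap_{\psi_\sigma}(\gamma_g)\ =\ u_g\ \coloneqq\ \ap_{\iota_j}(\sigma_g)^{-1}\cdot\kappa_g(\sigma_i).
\]
For $h:E\to T$ there is a \emph{canonical path} $f_*(h_*e)=(f\circ h)_*e$. It is trivial on the legs and is given by functoriality of $\ap$ on the edges.

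\begin{lemma}\label{thetagraph}
There are equivalences
\[
\Theta\ :\ \Big(\prod_{k:\re{\Gamma}}h(\psi_\sigma(k))=t\Big)\ \simeq\ \Pt(\sigma,h_*e,t)
\]
such that transport along the canonical path takes $(f,p)_*\Theta(H)$ to $\Theta(\lambda k.\,\ap_f(H(k))\cdot p)$.
\end{lemma}
\begin{proof}
Put $z_i\coloneqq\iota_i(\sigma_i)$. For a family of paths $w_g:z_j=z_i$, let
\[
N_{h,t}(w)\ \coloneqq\ \sum_{\rho:\prod_i h(z_i)=t}\ \prod_{g:i\to j}\ap_h(w_g)^{-1}\cdot\rho_j=\rho_i .
\]
The pair $(f,p)$ gives a map $N_{h,t}(w)\to N_{f\circ h,t'}(w)$. It sends $\rho_i$ to $\ap_f(\rho_i)\cdot p$ and is defined on edge components by path induction. Let $\Theta$ be the composite
\[
\Big(\prod_k h(\psi_\sigma(k))=t\Big)\longrightarrow N_{h,t}(\lambda g.\,\ap_{\psi_\sigma}(\gamma_g))\longrightarrow N_{h,t}(u)\longrightarrow\Pt(\sigma,h_*e,t).
\]
The first map evaluates $H$ at the vertices and records its naturality at each $\gamma_g$. It is an equivalence by the dependent universal property of $\re{\Gamma}$. The second is transport along the $\beta$-rules. The third fixes $\rho$ and rewrites each edge component along the path
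\[
\ap_h(u_g)^{-1}=\ap_h(\kappa_g(\sigma_i))^{-1}\cdot\ap_{h\circ\iota_j}(\sigma_g)
\]
obtained by induction on $\sigma_g$ and $\kappa_g(\sigma_i)$. So all three maps are equivalences.

It remains to see that each commutes with $(f,p)$, in the third case up to the canonical path. Transport commutes with every fiberwise map, which handles the second. For the other two, the vertex components agree definitionally, and one equation remains for each edge $g$. For the first map, this equation makes sense with any path in $\re{\Gamma}$ in place of $\gamma_g$. For the third, it makes sense with any paths in place of $\sigma_g$ and $\kappa_g(\sigma_i)$, with their right endpoints $\sigma_j$ and $z_i$ as variables. We may therefore take these paths to be $\refl$. The data left over are $\rho_j$, $p$, and, for the third map, the edge component. Their right endpoints $t$, $t'$, and $\rho_i$ can now be treated as variables, so we may take these paths to be $\refl$ too. Both sides then compute to $\refl$.
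\end{proof}

\subsection{Higher shapes}\label{sec:higher}
Fix, in the metatheory, a finite inverse category $I$. We recall Reedy diagrams from~\cite[Section 11]{Shulman}. A \emph{Reedy diagram} $X$ over $I$ gives, for each object $i$, a type family $X_i$ over the matching type $M_iX$. The latter is the iterated $\Sigma$-type of compatible tuples indexed by the nonidentity arrows out of $i$. Maps of Reedy diagrams form a type $\Hom(X,W)$, and their composition is definitionally associative and unital. Semisimplicial, semicubical, and globular types of a fixed dimension are examples.

We need a Reedy version $\Delta T$ of the constant diagram at a type $T$. For semisimplicial types this idea appears in Kraus~\cite{Kraus}. By recursion on $i$, put
\[
(\Delta T)_i(m)\ \coloneqq\ \sum_{t:T}m=\delta_i(t),
\]
where $\delta_i(t):M_i\Delta T$ is the tuple all of whose entries are $(t,\refl)$. For $f:T\to T'$, let $\Delta f$ send $(t,q)$ to $(f(t),\ap_{M_i\Delta f}(q))$. This is well typed because $M_i\Delta f(\delta_i(t))\equiv\delta_i(f(t))$.

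A \emph{cocone} under $X$ with tip $T$ is a map $c:X\to\Delta T$, and $f_*c\coloneqq\Delta f\circ c$. The cocone $\cst t:X\to\Delta T$ has all components $(t,\refl)$. It satisfies $\Delta f\circ\cst t\equiv\cst{f(t)}$ and $\cst t\circ d\equiv\cst t$. A \emph{realization} of $X$ is a cocone $e_X:X\to\Delta\re{X}$ such that $h\mapsto\Delta h\circ e_X$ is an equivalence $(\re{X}\to T)\to\Hom(X,\Delta T)$ for every $T$.

\begin{lemma}\label{copower}
The map $\Hom(X\times\Delta K,W)\to(K\to\Hom(X,W))$ sending $w$ to $\lambda k.\,w\circ(\id,\cst k)$ is an equivalence.
\end{lemma}
\begin{proof}
Add the objects of $I$ one at a time. The component of $w$ at $i$ takes among its arguments $m:M_i\Delta K$, $k:K$, and $q:m=\delta_i(k)$. Contracting the singleton $(m,q)$ leaves the components at $i$ of the maps $w\circ(\id,\cst k)$.
\end{proof}

Take $X$ to be the terminal diagram $\1$. Then a path $w=w'$ between maps out of $\Delta K$ is the same as a family of paths $w\circ\cst k=w'\circ\cst k$, which we call its \emph{values}. In particular, there are paths
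\[
\mu_{f,h}:\Delta f\circ\Delta h=\Delta(f\circ h),\qquad \nu_t:\Delta(\const_t)=\cst t,\qquad \Delta(\id)=\id
\]
all of whose values are $\refl$. For $q:c=\cst t$ and $p:f(t)=t'$, put $(f,p)_*q\coloneqq\ap_{\Delta f\circ-}(q)\cdot\ap_{\cst{(-)}}(p)$.

\begin{lemma}\label{thetareedy}
Let $X$ have a realization, let $c:X\to\Delta E$ be a cocone, and let $\psi:\re{X}\to E$ be the function it induces. For $h:E\to T$ and $t:T$, there are equivalences
\[
\Theta\ :\ \Big(\prod_{k:\re{X}}h(\psi(k))=t\Big)\ \simeq\ (\Delta h\circ c=\cst t)
\]
such that $(f,p)_*\Theta(H)=\ap_{-\circ c}(\mu_{f,h})\cdot\Theta(H')$, where $H'(k)\coloneqq\ap_f(H(k))\cdot p$.
\end{lemma}
\begin{proof}
By path induction we may assume $c\equiv\Delta\psi\circ e_X$. Let $\widehat H:\Delta h\circ\Delta\psi=\cst t$ be the path with values $\ap_{\cst{(-)}}(H(k))$, and put $\Theta(H)\coloneqq\ap_{-\circ e_X}(\widehat H)$.

Comparing values shows that $\widehat H=\mu_{h,\psi}\cdot\ap_\Delta(\mathsf{funext}(H))\cdot\nu_t$. So, up to concatenation with fixed paths, $\Theta$ is function extensionality followed by the action on paths of the equivalence $\Delta(-)\circ e_X$. Hence it is an equivalence. Next,
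\[
\ap_{\Delta f\circ-}(\widehat H)\cdot\ap_{\cst{(-)}}(p)\ =\ \ap_{-\circ\Delta\psi}(\mu_{f,h})\cdot\widehat{H'},
\]
because both sides have values $\ap_{\cst{(-)}}(H'(k))$. Whiskering by $e_X$ gives the stated equation.
\end{proof}

This lemma lets us build realizations by the hub-and-spoke method of~\cite[Section 6.7]{Book}.

\begin{lemma}\label{realize}
Every Reedy diagram over $I$ has a realization.
\end{lemma}
\begin{proof}
We use external induction, first on the height of $I$ and then on its number of objects. If $I$ is empty, take $\0$. Otherwise let $i$ have maximal rank, and let $X'$ be the restriction of $X$ to the other objects. It has a realization $e':X'\to\Delta E'$.

The nonidentity arrows out of $i$ form a finite inverse category $J$ of smaller height. So the terminal diagram $\1_J$ has a realization $S$. Restriction to $J$ commutes with $\Delta$. It also commutes with $\mu$, by comparing values. Moreover, $M_iW$ is definitionally isomorphic to $\Hom(\1_J,W|_J)$, naturally in $W$. Thus each $m:M_iX$ gives a cocone $c_m\coloneqq e'|_J\circ m$ under $\1_J$, and hence a function $\psi_m:S\to E'$.

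Put $D\coloneqq\sum_m X_i(m)$. By the universal property of $e'$ and Lemma~\ref{thetareedy},
\begin{align*}
\Hom(X,\Delta T)\ &\simeq\ \sum_{h:E'\to T}\ \prod_{(m,x):D}\ \sum_{t:T}\Delta h\circ c_m=\cst t\\
&\simeq\ \sum_{h:E'\to T}\ \prod_{(m,x):D}\ \sum_{t:T}\ \prod_{k:S}h(\psi_m(k))=t .
\end{align*}
The last type is that of cocones under the span $D\leftarrow D\times S\to E'$. By the equation in Lemma~\ref{thetareedy} with $p\equiv\refl$, the equivalence commutes with postcomposition. So the pushout of this span is a realization of $X$.
\end{proof}

\begin{definition}
A \emph{higher shape} is a Reedy diagram $\Gamma$ over some $I$. A \emph{diagram over $\Gamma$} is a map $d:F\to\Gamma$ of Reedy diagrams. Its colimit is $E\coloneqq\colim(F)\coloneqq\re{F}$, with universal cocone $e\coloneqq e_F$. A \emph{section} is a map $\sigma:\Gamma\to F$ with $d\circ\sigma=\id$. The \emph{pointings} of a cocone $c$ under $F$ form the type $\Pt(\sigma,c,t)\coloneqq(c\circ\sigma=\cst t)$. We write $\psi_\sigma:\re{\Gamma}\to E$ for the function induced by $e\circ\sigma$.
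\end{definition}

\begin{example}
Let $\Gamma$ be a semisimplicial type of dimension $n$. A homotopy coherent diagram over $\Gamma$ is presented by a map $d$ for which every simplex of $\Gamma$, with a chosen lift of its first vertex, has a contractible type of lifts. For $n=1$, this gives a type for each vertex and a function for each edge. For $n=2$, it adds a commuting triangle of functions for each $2$-simplex, and so on. We will not need this lifting condition. The constant diagram at a type $B$ is $\Gamma\times\Delta B\to\Gamma$, which satisfies it.
\end{example}

\subsection{Cocones in a coslice}
Let $\Gamma$ be a shape. An \emph{$A$-diagram} is a diagram $F$ with a section $\sigma(a)$ for each $a:A$. An \emph{$A$-cocone} with tip $(T,t):A/\U$ is a cocone $c$ with tip $T$ together with an element of $\prod_{a:A}\Pt(\sigma(a),c,t(a))$. An $A$-map $(f,p)$ acts on it by $f_*$ and the maps $(f,p(a))_*$. For graphs, these are the notions of~\cite[Sections 3.5 and 5.2]{HF} with the quantifier over $A$ moved outward. For $\varphi:A\to B$, the \emph{restriction} $\varphi^*$ of a $B$-diagram or $B$-cocone reindexes the sections and pointings along $\varphi$.

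Put $\psi(a,k)\coloneqq\psi_{\sigma(a)}(k)$. A \emph{square} with tip $(T,t)$ is an element of
\[
\Sq(T,t)\ \coloneqq\ \sum_{h:E\to T}\ \prod_{a:A}\ \prod_{k:\re{\Gamma}}h(\psi(a,k))=t(a).
\]
Squares are postcomposed by $(f,p)_*(h,H)\coloneqq(f\circ h,\ \lambda a\,k.\,\ap_f(H(a,k))\cdot p(a))$ and restricted by reindexing $H$.

\begin{prop}\label{squares}
Let $F$ be an $A$-diagram over a shape $\Gamma$.
\begin{enumerate}
\item Squares with tip $(T,t)$ are equivalent to $A$-cocones with tip $(T,t)$, compatibly with postcomposition and restriction.
\item There is a function $\pi:E\to\re{\Gamma}$ with $\pi\circ\psi\sim\pr_2$.
\item If $F$ is constant at $(A,\id)$, then $\psi:A\times\re{\Gamma}\to E$ is an equivalence. Over a graph, this holds whenever all the structure maps $A\to F_i$ are equivalences.
\end{enumerate}
\end{prop}
\begin{proof}
(1) Send $(h,H)$ to $(h_*e,\ \lambda a.\,\Theta(H(a,-)))$. Here $\Theta$ comes from Lemma~\ref{thetagraph}, or from Lemma~\ref{thetareedy} with $c\equiv e\circ\sigma(a)$. This map is a fiberwise equivalence over the equivalence $h\mapsto h_*e$. It commutes with restriction by definition. It commutes with postcomposition by the same lemmas, since the path $f_*(h_*e)=(f\circ h)_*e$ does not depend on $a$.

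(2) For a graph, let $\pi$ be induced by the map from $F$ to the constant diagram at $\1$. Then $\pi\circ\psi_\sigma$ fixes each $\re{i}$, and it fixes each $\gamma_g$ because $\pi\circ\iota_j$ is constant. For a higher shape, let $\pi$ be induced by $e_\Gamma\circ d$. Then $\pi\circ\psi_\sigma$ is induced by $e_\Gamma\circ d\circ\sigma=e_\Gamma$, so it is the identity.

(3) For a graph, $\psi$ is the colimit of the map from the constant diagram at $A$ to $F$, and this map is a levelwise equivalence. For a higher shape, Lemma~\ref{copower} says that ${-}\circ\psi$ is an equivalence $(E\to T)\to(A\times\re{\Gamma}\to T)$ for every $T$.
\end{proof}

\section{Colimits}\label{sec:colim}

\subsection{The relative main connection}
Let $F$ be an $A$-diagram over a shape $\Gamma$. Write $\colim^A(F)$ for the pushout of
\[
A\xleftarrow{\ \pr_1\ }A\times\re{\Gamma}\xrightarrow{\ \psi\ }E .
\]
The square of an $A$-cocone with tip $X$ induces a function $m:\colim^A(F)\to X$, the \emph{cogap map} of the cocone.

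An $A$-cocone with modal tip $(X,x)$ is \emph{$\modal$-colimiting} if, for every $(T,t)$ with $T$ modal, postcomposition is an equivalence from $(X,x)\to_A(T,t)$ to the $A$-cocones with tip $(T,t)$. For a diagram of modal types, this says that it is a colimit in the full subcategory $A/\U_\modal$ of modal types. For the identity modality we say \emph{colimiting}.

\begin{theorem}\label{recog}
An $A$-cocone with modal tip is $\modal$-colimiting if and only if its cogap map is a $\modal$-equivalence. In particular, $\colim^A(F)$ is the tip of a colimiting cocone, and $\modal\,\colim^A(F)$ is the tip of a $\modal$-colimiting one.
\end{theorem}
\begin{proof}
By Proposition~\ref{squares}(1), we may work with squares. Fix a modal $T$. Postcomposition is an equivalence for all $t:A\to T$ if and only if the total map
\[
\sum_{t}\big((X,x)\to_A(T,t)\big)\longrightarrow\sum_t\Sq(T,t)
\]
is one. Contracting a singleton identifies the domain with $X\to T$. The codomain is the type of cocones under the span above, that is, $\colim^A(F)\to T$. Under these identifications, the total map is ${-}\circ m$.
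\end{proof}

For graphs, the two existence statements are due to Hart and Favonia~\cite{HF} and to Hart~\cite{Hart}, respectively.

Now let $\varphi:A\to B$ and let $F$ be a $B$-diagram. The \emph{comparison map}
\[
\chi_F:\colim^A(\varphi^*F)\to\colim^B(F)
\]
is the cogap map of the restriction of the colimiting $B$-cocone. Restriction commutes with postcomposition. So if a $B$-cocone has cogap map $m$, its restriction has cogap map $m\circ\chi_F$.

\begin{theorem}\label{main}
Let $Q\coloneqq\sum_{b:B}\fib_\varphi(b)\ast\re{\Gamma}$. For every $B$-diagram $F$ over $\Gamma$, there is a pushout square
\[
\begin{tikzcd}
Q \arrow[r]\arrow[d,"\pr_1"'] & \colim^A(\varphi^*F)\arrow[d,"\chi_F"]\\
B\arrow[r,"\inl"'] & \colim^B(F).
\end{tikzcd}
\]
Its horizontal maps are equivalences whenever $\psi:B\times\re{\Gamma}\to E$ is an equivalence, as it is for the constant diagram at $(B,\id)$.
\end{theorem}
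\begin{proof}
The pushout product of $\varphi$ with $\re{\Gamma}\to\1$ has fibers $\fib_\varphi(b)\ast\re{\Gamma}$. So we may identify it with $\pr_1:Q\to B$. The restriction of the universal square for $F$ then decomposes as follows, as in the lemma on cogap maps of composite squares in~\cite[Section 2]{Warn}:
\[
\begin{tikzcd}
A\times\re{\Gamma}\arrow[r,"\varphi\times\id"]\arrow[d] & B\times\re{\Gamma}\arrow[r,"\psi"]\arrow[d] & E\arrow[d]\\
A\arrow[r]\arrow[dr,"\varphi"'] & Q\arrow[r]\arrow[d] & \colim^A(\varphi^*F)\arrow[d,"\chi_F"]\\
& B\arrow[r] & \colim^B(F).
\end{tikzcd}
\]
The upper left square and the upper rectangle are pushouts, hence so is the upper right square. The rectangle formed by the two right squares is a pushout, hence so is the lower square. Both horizontal maps of the lower square are thus cobase changes of $\psi$, which proves the last claim.
\end{proof}

For instance, if $\varphi$ is $l$-connected and $\re{\Gamma}$ is $n$-connected, then the joins, and hence $\chi_F$, are $(l+n+2)$-connected. For graphs and the forgetful functor, where $l=-2$, this is~\cite[Note 5.4.9]{HF}.

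\subsection{Fibers of the comparison map}
For $z:\colim^B(F)$, let $A_z$ and $B_z$ be the fibers over $z$ of $\inl\circ\varphi$ and $\inl$. Let $C_z$ be the cofiber of $A_z\to B_z$.

\begin{theorem}\label{fibers}
For every $z$, we have $\Sigma\,\fib_{\chi_F}(z)\simeq C_z\wedge\Sigma\re{\Gamma}$. Consequently:
\begin{enumerate}
\item $\chi_F$ is an equivalence if and only if every $C_z\wedge\Sigma\re{\Gamma}$ is contractible and the map $Q\to\colim^A(\varphi^*F)$ extends along $Q\to B$.
\item If $\varphi$ is surjective and $\re{\Gamma}$ is connected, then $\chi_F$ is $1$-connected. In that case, for $n\geq1$, it is $n$-connected if and only if every $C_z\wedge\Sigma\re{\Gamma}$ is $(n+1)$-connected.
\end{enumerate}
\end{theorem}
\begin{proof}
Take fibers over $z$ in Theorem~\ref{main}. By flattening, $\fib_{\chi_F}(z)\to\1$ is a cobase change of the pullback of $Q\to B$ to $B_z$. This pullback is the pushout product of $A_z\to B_z$ with $\re{\Gamma}\to\1$. Cobase change preserves cofibers, and the formula follows.

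For (1), the first condition says that $\chi_F$ has acyclic fibers, so that it is an epimorphism. The second says that $\chi_F$ has a retraction, by the universal property of the pushout. A map is an equivalence if and only if it is an epimorphism with a retraction.

For (2), the joins are $1$-connected by Lemma~\ref{joinconn}, hence so is $\chi_F$. If $X$ is $j$-connected with $j\geq1$, the Freudenthal suspension theorem~\cite[Section 8.6]{Book} gives $\pi_{j+1}(X)\cong\pi_{j+2}(\Sigma X)$. By induction on $j$, a $1$-connected type is $n$-connected if and only if its suspension is $(n+1)$-connected.
\end{proof}

\section{Creation of colimits}

\subsection{The join criterion}\label{sec:join}
We say that $\varphi^*$ \emph{creates $\modal$-colimits of shape $\Gamma$} if a $B$-cocone of that shape with modal tip is $\modal$-colimiting exactly when its restriction is.

\begin{theorem}\label{create}
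Let $\modal$ be a modality, $\Gamma$ a shape, and $\varphi:A\to B$ a function with $B$ modal. The following are equivalent.
\begin{enumerate}
\item $\varphi^*$ creates $\modal$-colimits of shape $\Gamma$.
\item $\varphi^*$ preserves the $\modal$-colimit of the constant diagram at $(B,\id)$.
\item $\fib_\varphi(b)\ast\re{\Gamma}$ is $\modal$-connected for every $b:B$.
\item $\chi_F$ is $\modal$-connected for every $B$-diagram $F$ over $\Gamma$.
\end{enumerate}
The implications $(3)\Rightarrow(4)\Rightarrow(1)$ hold for arbitrary $B$.
\end{theorem}
\begin{proof}
Condition (3) says that $Q\to B$ is $\modal$-connected, which gives (4) by Theorem~\ref{main}. Given (4), a map $m$ is a $\modal$-equivalence if and only if $m\circ\chi_F$ is. This gives (1) by Theorem~\ref{recog}. Condition (2) is a case of (1).

Assume (2), and let $F$ be the constant diagram. Theorem~\ref{main} identifies $\chi_F$ with $Q\to B$. As $B$ is modal, the colimiting cocone under $F$ is $\modal$-colimiting. By (2), so is its restriction. Hence $Q\to B$ is a $\modal$-equivalence into a modal type, and therefore $\modal$-connected.
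\end{proof}

By (2), the theorem is unchanged if we confine (1) to any class of diagrams containing the constant one, such as the homotopy coherent diagrams of modal types.

\begin{corollary}\label{table}
Consider a row of the table in the introduction. A function $\varphi$ is of the listed kind if and only if $\varphi^*$ creates colimits over all the listed shapes. A shape is of the listed kind if and only if its colimits are created by $\varphi^*$ for all the listed functions.
\end{corollary}
\begin{proof}
Every type $X$ is both the realization of a graph and the fiber of $X\to\1$. Apply Theorem~\ref{create} and Proposition~\ref{pairs}, using the symmetry of the join.
\end{proof}

\begin{note}
For classical spaces, one can list every class of shapes that occurs. If $\varphi$ is an equivalence, all shapes qualify. If it has an empty fiber, only the contractible ones do. In the remaining case, $\re{\Gamma}$ must be nonempty. Each join is then a suspension, so it is contractible as soon as its reduced homology vanishes. By the K\"unneth theorem, the condition becomes
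\[
\widetilde H_*(\re{\Gamma};M)=0,\qquad M\coloneqq\bigoplus_{b,n}\widetilde H_n(\fib_\varphi(b)).
\]
Bousfield~\cite{Bousfield} showed that $M$ may be replaced by a subring of $\mathbb Q$ or by $\bigoplus_{p\in P}\Z/p$ for a set $P$ of primes. Each of these occurs for a map $X\to\1$, with $X$ a Moore space or, when $P$ is empty, a noncontractible acyclic space.
\end{note}

\subsection{One colimit determines the shape}\label{sec:converse}
The forgetful functor $A/\U\to\U$ is restriction along $\0\to A$. Its comparison map is $\chi_F=\inr:\colim(F)\to\colim^A(F)$. For this functor, any diagram can take the place of the constant one in Theorem~\ref{create}.

\begin{theorem}\label{rigid}
Let $(\LL,\RR)$ be an OFS on $\U$, and let $F$ be any $A$-diagram over a shape $\Gamma$. The following are equivalent.
\begin{enumerate}
\item $\chi_F:\colim(F)\to\colim^A(F)$ belongs to $\LL$.
\item Every function from $\colim(F)$ to an $\RR$-type extends along $\chi_F$.
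\item If $A$ is inhabited, then $\re{\Gamma}$ is an $\LL$-type.
\end{enumerate}
\end{theorem}
\begin{proof}
Lifting gives $(1)\Rightarrow(2)$. Assume (2) and let $a:A$. Factor $\re{\Gamma}\to\1$ through a map $\eta:\re{\Gamma}\to K'$ in $\LL$ with $K'$ an $\RR$-type. Take $\pi$ from Proposition~\ref{squares}(2), and extend $\eta\circ\pi$ to $s:\colim^A(F)\to K'$. For every $k:\re{\Gamma}$,
\[
\eta(k)\ =\ \eta(\pi(\psi(a,k)))\ =\ s(\inr(\psi(a,k)))\ =\ s(\inl(a)).
\]
So $\eta$ is constant, and (3) follows from Lemma~\ref{constunit}.

Assume (3). The projection $A\times\re{\Gamma}\to A$ is a sum over $A$ of maps in $\LL$. So it lies in $\LL$, and so does its cobase change $\chi_F$.
\end{proof}

\begin{corollary}\label{question}
Let $\modal$ be a modality.
\begin{enumerate}
\item If the forgetful functor preserves one $\modal$-colimit of shape $\Gamma$, then it creates all of them. This happens if and only if $\lVert A\rVert$ implies that $\re{\Gamma}$ is $\modal$-connected.
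\item The forgetful functor reflects $\modal$-colimits of every shape.
\item Question 5.4.7 of~\cite{HF} has a positive answer for $A$ if and only if $A$ is inhabited.
\end{enumerate}
\end{corollary}
\begin{proof}
Consider an $A$-cocone with modal tip and cogap map $m$, and suppose that its underlying cocone is $\modal$-colimiting. Then $m\circ\chi_F$ is a $\modal$-equivalence. So functions into modal types extend along $\chi_F$. By Theorem~\ref{rigid}, $\lVert A\rVert$ implies that $\re{\Gamma}$ is $\modal$-connected. This is condition (3) of Theorem~\ref{create} for $\0\to A$, so it implies creation. In particular, the given cocone is $\modal$-colimiting. This proves (1) and (2).

For (3), take the identity modality. If $A$ is inhabited, (1) gives the positive answer. Conversely, by (1), colimits over the edgeless graph on $\lVert A\rVert$ are always created. This graph is a tree only if $A$ is inhabited.
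\end{proof}

\begin{example}
Parts (1) and (2) fail for general restriction functors. Take $\varphi:\1\to\2$ and let $F$ be constant at $\1$. Then $\chi_F$ is a map $\1\ast\re{\Gamma}\to\2\ast\re{\Gamma}$, that is, $\1\to\Sigma\re{\Gamma}$. If $\re{\Gamma}\simeq\mathbb H$, it is an equivalence. Yet $\varphi^*$ does not create colimits of this shape, because $\varphi$ has an empty fiber. If $\re{\Gamma}$ is not acyclic, the cocone with tip $\1$ is not colimiting, although its restriction is.
\end{example}

\begin{note}[Arbitrary $\infty$-categories]\label{stt}
Consider simplicial type theory~\cite{RS}, in the form where the directed interval is a type~\cite{GWB}. The $\infty$-groupoids are the modal types for nullification $\modal$ at the interval. A diagram of $\infty$-groupoids over an $\infty$-category $C$ is a covariant family $F:C\to\U$, and fiberwise maps of covariant families are automatically natural. A cocone under $A$ is therefore just an element of $\prod_{c:C}F(c)\to_A T$. So colimits over $C$ are $\modal$-colimits over the edgeless graph on $C$, and the results above apply as they stand. In particular, for inhabited $A$, the forgetful functor preserves any one colimit over $C$ if and only if the classifying space $\modal C$ is contractible.
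\end{note}

\section{Universality of colimits}\label{sec:univ}

From now on $\Gamma$ is a graph. Hart and Favonia show that coslice colimits over trees are \emph{universal}, that is, stable under all pullbacks in $A/\U$~\cite[Section 6]{HF}. We reduce the general problem to creation.

\subsection{Flattening in a coslice}
Let $c\equiv(r,R)$ be a cocone of types under $F$ with tip $X$. For $x:X$, the \emph{fiber diagram} $F^x$ has
\[
F^x_i\coloneqq\fib_{r_i}(x),\qquad F^x_g(v,q)\coloneqq(F_g(v),\ R_g(v)\cdot q).
\]
By the description of paths in a fiber, a section of $F^x$ amounts to a section $\sigma$ of $F$ and an element of $\Pt(\sigma,c,x)$. Hence, given $t:A\to X$, making $F$ an $A$-diagram and $c$ an $A$-cocone with tip $(X,t)$ is the same as making each $F^x$ a $\fib_t(x)$-diagram.

\begin{lemma}\label{flatten}
The cogap map $m$ of such an $A$-cocone satisfies $\fib_m(x)\simeq\colim^{\fib_t(x)}(F^x)$.
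\end{lemma}
\begin{proof}
We may assume that the cocone comes from a square $(h,H)$. By flattening for pushouts, $\fib_m(x)$ is the pushout of
\[
\fib_t(x)\longleftarrow\fib_t(x)\times\re{\Gamma}\longrightarrow\fib_h(x).
\]
For $x\equiv t(a)$, the right map sends $((a,\refl),k)$ to $(\psi(a,k),H(a,k))$. By flattening for graphs, $\colim(F^x)\simeq\fib_h(x)$ via $\iota_i(v,q)\mapsto(\iota_i(v),q)$.

It remains to compare $k\mapsto(\psi(a,k),H(a,k))$ with the function induced by the section of $F^{t(a)}$ at $a$. They agree definitionally on vertices. In the notation of Lemma~\ref{thetagraph}, a path $(z_j,\rho_j)=(z_i,\rho_i)$ in $\fib_h(x)$ consists of $w:z_j=z_i$ and a path $\ap_h(w)^{-1}\cdot\rho_j=\rho_i$. Both functions send $\gamma_g$ to $u_g$ paired with the $g$-component of the image of $H(a,-)$ in $N_{h,x}(u)$. For the first function, this follows by induction on $\gamma_g$ and transport along the $\beta$-rule. For the second, it follows by the inductions used for the third map in that proof.
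\end{proof}

\subsection{Stability under pullback}
Every $A$-map into $(V,v)$ is the projection from the total space of a family $Y:V\to\U$ with points $y_a:Y(v(a))$ for $a:A$.

\begin{theorem}\label{universal}
Pullback along this map preserves all $\Gamma$-shaped colimits of $A/\U$ lying over $V$ if and only if $(y_a=y)\ast\re{\Gamma}$ is contractible for all $a:A$ and $y:Y(v(a))$.
\end{theorem}
\begin{proof}
Put $B\coloneqq\sum_{a:A}Y(v(a))$ and $\varphi(a)\coloneqq(a,y_a)$. Then $\fib_\varphi(a,y)\simeq(y_a=y)$.

Consider a colimiting $A$-cocone under $F$ with tip $(X,t)$, and an $A$-map $f:X\to V$. By path induction we may assume $v\equiv f\circ t$. Pulling back the underlying cocone gives a diagram $G$ with $G_i\equiv\sum_{z:F_i}Y(f(r_i(z)))$, and a cocone under $G$ with tip $X'\coloneqq\sum_{x:X}Y(f(x))$. Define $t':B\to X'$ by $t'(a,y)\coloneqq(t(a),y)$. Projection gives an isomorphism of diagrams $G^{(x,y)}\cong F^x$ and an equivalence $\fib_{t'}(x,y)\simeq\fib_t(x)$.

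Transporting the sections of $F^x$ makes $G$ a $B$-diagram and its cocone a $B$-cocone with tip $(X',t')$. This $B$-cocone is colimiting, since by Lemma~\ref{flatten} its cogap map has the same fibers as that of the given cocone. The section and pointing at $\varphi(a)$ are the unique lifts of the given ones that end at $(t(a),y_a)$. So the restriction along $\varphi$ is the pullback of the given cocone in $A/\U$. If the joins are contractible, it is colimiting by Theorem~\ref{create}.

Conversely, let $F$ be constant at $(A,\id)$, so that $X\simeq A$. Then all the structure maps $B\to G_i$ are equivalences. By Proposition~\ref{squares}(3) and Theorem~\ref{main}, $\chi_G$ is identified with $Q\to B$. If the pulled-back cocone is colimiting in $A/\U$, then $\chi_G$ is an equivalence. So the joins are contractible.
\end{proof}

\begin{corollary}\leavevmode
\begin{enumerate}
\item If every $Y(v(a))$ is connected, then the pullback preserves colimits over all acyclic graphs.
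\item The pullback preserves binary coproducts if and only if every $Y(v(a))$ is contractible. In that case it preserves colimits over all graphs.
\item For inhabited $A$, any one colimit over $\Gamma$ in $A/\U$ is universal if and only if $\Gamma$ is a tree.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) Each type $y_a=y$ is inhabited, so Lemma~\ref{joinconn} applies.

(2) Binary coproducts are preserved if and only if each $Z\coloneqq(y_a=y)$ is acyclic. The function $\Sigma Z\to Y(v(a))$ sending the meridian at $q$ to $q$ exhibits $Z$ as a retract of the type of paths between the poles. So $Z$ is acyclic if and only if it is contractible.

(3) Trees suffice by the theorem. Conversely, pull the colimiting cocone, with tip $X$, back along $\2\to\1$, where $A\to\2$ is constant at $0$. The map $A\to X\times\2$ has empty fiber over $(x,1)$. By Lemma~\ref{flatten}, the new cogap map has fiber $\colim(F^x)\simeq\fib_{\inr}(x)$ there. If these fibers are contractible, then $\inr$ is an equivalence, and $\Gamma$ is a tree by Theorem~\ref{rigid}.
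\end{proof}

\section{Connected types and higher groups}\label{sec:groups}

\subsection{Connected types}
By~\cite[Section 7]{HF}, connected types are closed under colimits in $A/\U$ when $A$ is connected. The exact condition is another join.

\begin{prop}
Let $F$ be an $A$-diagram of $\modal$-connected types. Then $\modal\,\colim^A(F)\simeq\modal(A\ast\re{\Gamma})$. In particular, $\modal$-connected types are closed under colimits over all inhabited graphs if and only if $\Sigma A$ is $\modal$-connected.
\end{prop}
\begin{proof}
The map $\pi:E\to\re{\Gamma}$ is a colimit of $\modal$-connected maps, hence $\modal$-connected. Since $\pi\circ\psi\sim\pr_2$, its cobase change along $\inr$ is a map $\colim^A(F)\to A\ast\re{\Gamma}$. This proves the first claim. The second follows from Lemma~\ref{joinconn} and the case $\re{\Gamma}\simeq\2$.
\end{proof}

\subsection{Higher groups under a fixed one}
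Let $0\leq n\leq\infty$ and $k\geq1$. An \emph{$(n,k)$-group}~\cite{Higher} is given by a pointed, $(k-1)$-connected, $(n+k)$-truncated type $B$, its $k$-fold delooping. Let $\modal$ be $(n+k)$-truncation. For $n=\infty$, we take the identity modality and read ``$\infty$-connected'' as ``contractible''.

Following~\cite[Section 7.1]{HF}, we regard the $(n,k)$-groups under $B$ as the $(k-1)$-connected objects of $B/\U_\modal$. It is shown there that they are closed under colimits, as are the $(n,k)$-groups inside $\1/\U_\modal$.

\begin{corollary}
The forgetful functor from $(n,k)$-groups under $B$ to $(n,k)$-groups creates colimits over $\Gamma$ if and only if $\Omega B\ast\re{\Gamma}$ is $(n+k)$-connected. This holds for every acyclic graph. For $n$-groups with a chosen element, it holds if and only if $\Sigma\re{\Gamma}$ is $(n+1)$-connected.
\end{corollary}
\begin{proof}
The functor is restriction along $\1\to B$. The constant diagram at $B$ consists of $(n,k)$-groups, so Theorem~\ref{create} applies. As $B$ is connected, every fiber of $\1\to B$ is merely equivalent to $\Omega B$. The claim about acyclic graphs is Lemma~\ref{joinconn}.

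For the last claim, take $k=1$ and $B\equiv S^1$, so that the join is $\Z\ast\re{\Gamma}$. It has $\2\ast\re{\Gamma}$ as a retract, which gives one direction. Lemma~\ref{joinconn} gives the other.
\end{proof}

\section{Coslices of wild bicategories}\label{sec:wild}

A \emph{wild bicategory}~\cite[Definition 3.1.2]{HF} is a wild category, possibly large, whose associator and unit laws are equipped with pentagon and triangle identities. A cocone consists of morphisms $r_i$ and paths $R_g:r_j\circ F_g=r_i$. Postcomposition is
\[
f_*(r,R)\ \coloneqq\ \big(\lambda i.\,f\circ r_i,\ \ \lambda g.\,\assoc(f,r_j,F_g)\cdot\ap_{f\circ-}(R_g)\big),
\]
and the cocone is colimiting if $f\mapsto f_*(r,R)$ is an equivalence for every target.

For an object $A$ of a wild bicategory $\C$, the coslice $A/\C$ has objects $(X,x)$ with $x:\Hom(A,X)$. A morphism $(X,x)\to(Y,y)$ is a pair $(f,p)$ with $p:f\circ x=y$, and
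\[
(h,q)\circ(f,p)\ \coloneqq\ \big(h\circ f,\ \assoc(h,f,x)\cdot\ap_{h\circ-}(p)\cdot q\big).
\]
The associator of three such morphisms is defined by induction on their second components. When these are $\refl$, it is the path whose first component is $\assoc(k,h,f)$ and whose second is the pentagon at $(k,h,f,x)$. The unit laws come from the triangle and from~\cite[Lemma 3.1.3]{HF}. So $A/\C$ is a wild category.

\subsection{Creation}
A type $Z$ is \emph{$K$-null} if $\const:Z\to(K\to Z)$ is an equivalence. For $\infty$-categories the next criterion is folklore. Our proof shows that it needs no coherence beyond what is used to define $A/\C$.

\begin{theorem}\label{wildcreate}
The forgetful functor $A/\C\to\C$ creates colimits over $\Gamma$ if and only if $\Hom(A,T)$ is $\re{\Gamma}$-null for every object $T$. In particular, it creates colimits over trees.
\end{theorem}
\begin{proof}
Let $F$ be a diagram in $A/\C$ with objects $(F_i,x_i)$ and morphisms $(F_g,p_g)$. A cocone $c\equiv(r,R)$ in $\C$ with tip $T$ determines $\res(c):\re{\Gamma}\to\Hom(A,T)$ by
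\[
\re{i}\mapsto r_i\circ x_i,\qquad
\gamma_g\mapsto\big(\assoc(r_j,F_g,x_i)\cdot\ap_{r_j\circ-}(p_g)\big)^{-1}\cdot\ap_{-\circ x_i}(R_g).
\]
By the description of paths in a $\Sigma$-type, a lift of $c$ to a cocone with tip $(T,t)$ is a homotopy $\res(c)\sim\const_t$.

A cocone in $A/\C$ with tip $(X,x)$ gives a square whose horizontal maps are postcomposition:
\[
\begin{tikzcd}
\sum_t\Hom((X,x),(T,t))\arrow[r]\arrow[d,"\simeq"'] & \sum_t\Cocone_{A/\C}(F,(T,t))\arrow[d,"U"]\\
\Hom(X,T)\arrow[r] & \Cocone_{\C}(F,T).
\end{tikzcd}
\]
It commutes because the associator of $A/\C$ lies over that of $\C$. The left map is an equivalence by contraction of singletons. The fiber of $U$ over $c$ is the fiber of $\const$ over $\res(c)$. If every $\Hom(A,T)$ is $\re{\Gamma}$-null, then $U$ is an equivalence. So the cocone is colimiting if and only if its image is.

Conversely, let $F$ be constant at the initial object $(A,\id)$. All its cocone types in $A/\C$ are contractible, so $(A,\id)$ is its colimit. If this colimit is preserved, then $U$ is an equivalence. Each ${-}\circ x_i$ is now an equivalence, and hence so is $\res$. Thus every fiber of $\const$ is contractible.
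\end{proof}

\subsection{Failure of the main connection}
Hart~\cite{Hart} studies the coherence that a wild left adjoint needs in order to preserve colimits. Coslices have a similar sensitivity one dimension higher.

\begin{theorem}\label{wildfail}
Assume excluded middle. There is a wild bicategory $\C$ with colimits over all graphs, and an object $\mathsf A$ of $\C$, such that some diagram in $\mathsf A/\C$ with one vertex and one edge has no colimit.
\end{theorem}
\begin{proof}
The objects of $\C$ are the types in $\U$ and two further objects: a copy $\mathsf A$ of $\2$ and a copy $\mathsf T$ of $K(\Z/2,2)$. Morphisms are functions between the underlying types. The associator, unit laws, and triangle are $\refl$. Colimits do not involve the pentagon, so $\C$ is cocomplete however we choose it.

A pentagon at $(k,h,f,x)$ is now any element of the double loop space at $k\circ h\circ f\circ x$. If this composite goes from $\mathsf A$ to $\mathsf T$, the double loop space is canonically $\Z/2\times\Z/2$. There we choose $(\delta(k),0)$, where $\delta(k)\coloneqq0$ if $k$ is merely constant and $\delta(k)\coloneqq1$ otherwise. Elsewhere we choose $\refl$.

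Let $\C^0$ be the same wild category with all pentagons $\refl$. The coslices $\mathsf A/\C$ and $\mathsf A/\C^0$ have the same morphisms and composition, hence the same cocones. Write $\post$ and $\post^0$ for their postcomposition maps. These coincide at every target whose object is not $\mathsf T$.

Let $\1$ denote the terminal object of the coslice. For $z:\2\to\mathsf T$, the function $(u,p)\mapsto p(0)^{-1}\cdot p(1)$ is an equivalence
\[
\Hom(\1,(\mathsf T,z))\simeq(z(0)=z(1)).
\]
So this hom-type is connected, and each of its loop spaces is canonically $\Z/2$. Consider three composable morphisms leading from $\1$ to $(\mathsf T,z)$, the last of which has underlying function $k$. We claim that their two associators differ by the loop $\delta(k)$. By path induction, we may take the second components of the morphisms to be $\refl$. Then one associator is $\refl$. The other is the loop that fixes $u$ and moves $(p(0),p(1))$ by $(\delta(k),0)$. The displayed equivalence sends this loop to $\delta(k)$, proving the claim.

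Let $F$ consist of the object $\1$ and its identity morphism. Fix a constant $z$ and put $\mathsf T_0\coloneqq(\mathsf T,z)$. Up to the right unit law, a cocone under $F$ with tip $\mathsf T_0$ is a point of $\Hom(\1,\mathsf T_0)$ together with a loop. The class $\varepsilon:\Z/2$ of that loop identifies the connected components of the type of cocones with $\Z/2$. By the claim, for any cocone under $F$ with tip $P$ and any $(k,p):P\to\mathsf T_0$,
\[
\varepsilon(\post(k,p))\ =\ \varepsilon(\post^0(k,p))+\delta(k).
\]

Suppose that this cocone is colimiting in $\mathsf A/\C$. The map $\post^0$ at $\mathsf T_0$ coincides with $\post$ at the copy of $\mathsf T_0$ whose type lies in $\U$. So it is an equivalence. Hence $\Hom(P,\mathsf T_0)$ has two components, which $\varepsilon\circ\post^0$ separates. The morphisms with $\delta(k)=0$ are those that merely factor through $\1$. They form exactly one component, because $\Hom(\1,\mathsf T_0)$ is connected. Thus $\delta$ also separates the two components, and $\varepsilon\circ\post$ is constant. So $\post$ is not surjective, a contradiction.
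\end{proof}

Excluded middle holds in the simplicial model~\cite{KL}. Therefore HoTT cannot prove the main connection, or any other construction of coslice colimits, for all cocomplete wild bicategories.

\end{document}
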